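\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\TE}{\mathcal E_{\mathrm{TE}}}
\newcommand{\KNR}{\mathcal C_{\mathrm{KNR}}}
\newcommand{\KR}{\mathcal C_{\mathrm{KR}}}

\title{A Short Proof of the Spectral Boundary\\ for Independence Learnability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One long record does not always reveal whether two time series are
independent, even when the pair is stationary and ergodic. Yao and Zhou traced
the difficulty to shared Koopman eigenvalues. Without them, a weakly
consistent test of finite-sample level exists. With them, a test that detects
every alternative having a prescribed irrational shared frequency fails on a
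residual set of independent laws. We give short proofs of both halves of this
result at full strength. The first uses an integer-valued counter that never
decreases as data arrive, so that consistency follows from the theorems of
Birkhoff and Fubini with no moment estimates. The resulting test even detects
dependence almost surely. The second uses binary codings of a single circle
rotation and one application of Baire's theorem in the space of all stationary
product laws.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two signals are often recorded once, side by side, with no possibility of
repeating the experiment. Can such a record tell us whether the two processes,
taken in their entirety, are independent? Stationarity and ergodicity make
every finite-dimensional probability estimable. They give no rate of
convergence, however, so a small empirical covariance may reflect either weak
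dependence or slow averaging.

In full generality the answer is negative. \citet{ryabko2017} ruled out tests
that have a fixed finite-sample level and eventually detect each dependent
ergodic law almost surely, and \citet{yao2026} ruled out weak consistency.
False positives alone can be controlled: \citet{harris2020} and
\citet{yuan2024} do so by comparing the record with copies in which one signal
has been shifted in time.

\citet{yaozhou2026} explained these facts by a spectral boundary. Consistent
testing is possible on the class where the two processes share no Koopman
eigenvalue except $1$. It becomes impossible once the alternatives sharing one
prescribed irrational frequency are admitted. Theirs is the only earlier proof
we know. We reprove both statements, with one simplifying idea for each.

\begin{itemize}
\item \emph{Use a monotone statistic.} Yao and Zhou bound a weighted
covariance score over a growing range of shifts, while the score itself
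changes with the sample size. This takes truncation, centering, a comparison
of long and short blocks, and a second-moment computation. Our statistic is
nondecreasing in the sample size, so it can be bounded by its value at a fixed
sample size. All four steps disappear, and detection becomes almost sure.

\item \emph{Run the category argument among all product laws.} Yao and Zhou
approximate a null law by a mixing one, insert a rotation at rare random
times, and compute the resulting spectrum. They then restore total ergodicity
by a frequency perturbation controlled in total variation. We let the ambient
space contain nonergodic laws, so nothing has to be restored. Codings of a
single rotation are already dense, so nothing has to be inserted.
\end{itemize}

Several ingredients are borrowed. From \citet{yaozhou2026} we keep cylinder
covariances, the idea of a data-dependent cutoff, the use of product
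ergodicity, the detection of an eigenvalue by a Fourier coefficient, and
averaging over a relative phase. Rotations appear in this problem already in
\citet{ryabko2017}. Our level bound is a one-sided version of the counting
argument of \citet[Lemma~1 and Theorem~2]{harris2020}. A counter that diverges
exactly when a hypothesis holds is a familiar device in learning in the limit
\citep{kelly1996}. Realizing the null as a dense $G_\delta$ in a larger space
of laws is the approach of \citet{boeken2026} and
\citet[Theorem~9.6]{sutherland2026} to conditional independence. The density
of periodic laws and the $G_\delta$ property of ergodicity are classical
\citep{parthasarathy1961}; we prove the versions we need.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the
theorems. They are proved in Sections~\ref{sec:positive}
and~\ref{sec:negative}, using four short lemmas established in the appendices.
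Section~\ref{sec:discussion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Laws and tests.}
We observe $Z_{1:n}$, where $Z_t=(X_t,Y_t)\in\{0,1\}^2$ for $t\in\mathbb Z$.
The letter $T$ denotes the left shift on any path space. A law $P$ of $Z$ is
\emph{independent} if it equals the product $P_X\otimes P_Y$ of its marginal
path laws, and \emph{dependent} otherwise. A test is a function
$\varphi_n(Z_{1:n})\in[0,1]$, read as the probability of declaring dependence;
it is deterministic if its values lie in $\{0,1\}$. A test sequence is
\emph{pointwise weakly consistent} on a class if $\E_P\varphi_n$ tends to $0$
for its independent members and to $1$ for its dependent members.

\paragraph{Ergodic theory.}
The point spectrum of a probability-preserving transformation $S$ is the set
of eigenvalues of its Koopman operator $h\mapsto h\circ S$ on $L^2$. We call
$S$ totally ergodic if $S^q$ is ergodic for all $q\ge1$. Factors inherit
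ergodicity and total ergodicity. Besides the pointwise and mean ergodic
theorems, we use two textbook facts, both also used by Yao and Zhou.
\begin{itemize}
\item[(F1)] If two ergodic systems have no common eigenvalue other than $1$,
their product is ergodic \citep[Theorem~12(2)]{quas2012}.
\item[(F2)] Rotation of $\mathbb S^1=\mathbb R/\mathbb Z$ by an irrational
$\alpha$ is totally ergodic, with point spectrum
$\{e^{2\pi ik\alpha}:k\in\mathbb Z\}$. Rotation of
$\mathbb S^1\times\mathbb S^1$ by $(\alpha,\alpha')$ is totally ergodic if
$1,\alpha,\alpha'$ are linearly independent over $\mathbb Q$. Both claims hold
because the characters form an orthonormal basis of eigenfunctions.
\end{itemize}

\paragraph{Spaces of laws.}
Let $\mathcal S\supseteq\mathcal E\supseteq\TE$ be the stationary, ergodic and
totally ergodic laws of $Z$, and let $\mathcal M$ be the stationary laws on
$\{0,1\}^{\mathbb Z}$. Put
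\[
\mathcal S_0=\{\mu\otimes\nu:\mu,\nu\in\mathcal M\},\qquad
\mathcal N=\mathcal S_0\cap\mathcal E .
\]
All these spaces carry the weak topology, in which convergence means
convergence of each cylinder probability. Thus $P\mapsto\E_Ph$ is continuous
whenever $h$ depends on finitely many coordinates. The spaces $\mathcal S$ and
$\mathcal M$ are compact and metrizable, and $(\mu,\nu)\mapsto\mu\otimes\nu$
is continuous, so $\mathcal S_0$ is compact and metrizable too. By Baire's
theorem, two dense $G_\delta$ subsets of $\mathcal S_0$ intersect in a dense
$G_\delta$.

\section{Main Results}
\label{sec:main}

Write $\Sigma_X(P)$ and $\Sigma_Y(P)$ for the point spectra of the shift under
$P_X$ and $P_Y$. Following \citet{yaozhou2026}, divide the ergodic laws into
the Kronecker-nonresonant and Kronecker-resonant classes
\[
\KNR=\{P\in\mathcal E:\Sigma_X(P)\cap\Sigma_Y(P)=\{1\}\},\qquad
\KR=\mathcal E\setminus\KNR .
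\]
The first theorem is their Theorem~3.1, with convergence in probability
improved to almost-sure convergence in (iii).

\begin{theorem}[Testability without shared eigenvalues]
\label{thm:positive}
Given $\alpha_0\in(0,1)$, there are deterministic tests $\varphi_n$ such that
\begin{itemize}
\item[\textup{(i)}] $\E_P\varphi_n\le\alpha_0$ for all $n$ and all
$P\in\mathcal S_0$;
\item[\textup{(ii)}] $\E_P\varphi_n\to0$ for all $P\in\mathcal N$;
\item[\textup{(iii)}] $\varphi_n\to1$ almost surely under each dependent
$P\in\KNR$.
\end{itemize}
In particular, $(\varphi_n)$ has finite-sample level $\alpha_0$ and is
pointwise weakly consistent on $\KNR$.
\end{theorem}

The same proof covers standard Borel observations
(Appendix~\ref{app:positive}). For the other side of the boundary, fix an
irrational $\alpha$, let $\lambda=e^{2\pi i\alpha}$ and
$\langle\lambda\rangle=\{\lambda^k:k\in\mathbb Z\}$, and set
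\[
\mathcal C_\lambda=\{P\in\TE:\Sigma_X(P)\cap\Sigma_Y(P)=\langle\lambda\rangle\}.
\]
The second theorem is their Theorem~3.2.

\begin{theorem}[Generic failure at a prescribed shared spectrum]
\label{thm:negative}
Suppose that possibly randomized tests $\varphi_n$ satisfy $\E_P\varphi_n\to1$
for all $P\in\mathcal C_\lambda$. Then
\[
\mathcal B_\varphi=\Bigl\{Q\in\mathcal N\cap\TE:
\limsup_{n\to\infty}\E_Q\varphi_n=1\Bigr\}
\]
is a dense $G_\delta$ in $\mathcal N\cap\TE$. Hence the null
$\mathcal N\cap\TE$ has no pointwise weakly consistent test against
$\mathcal C_\lambda$, nor against the larger class $\KR\cap\TE$.
\end{theorem}

\section{Learning with a Monotone Counter}
\label{sec:positive}

We construct the test of Theorem~\ref{thm:positive} and then bound its two
errors. The spectral assumption is used only in the last paragraph.

\paragraph{Measuring apparent independence.}
List all pairs of cylinders $\{x:x_{1:\ell}=a\}$, $\{y:y_{1:\ell}=b\}$, with
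$a,b\in\{0,1\}^\ell$, in order of increasing $\ell\ge1$. The $r$th pair
$(A_r,B_r)$ then involves only coordinates in $\{1,\dots,r\}$. For a law $P$
and a path $z=(x,y)$, define the true and empirical covariances
\[
c_r(P)=P(A_r\times B_r)-P_X(A_r)P_Y(B_r),\qquad
\hat c_{r,m}(z)=c_r\Bigl(\frac1m\sum_{t=0}^{m-1}\delta_{T^tz}\Bigr).
\]
A stationary $P$ is independent if and only if every $c_r(P)$ vanishes. Our
counter records how nearly independent the path has ever looked:
\begin{equation}
\label{eq:counter}
K_N(z)=\max\Bigl\{k\ge1:\ \max_{r\le k}|\hat c_{r,m}(z)|\le\frac1k
\ \text{ for some } m \text{ with } k\le m\le N\Bigr\}.
\end{equation}
The value $k=1$ always qualifies. The counter depends only on $z_{1:2N}$ and
is \emph{nondecreasing in $N$}. Birkhoff's theorem gives the following
dichotomy (Lemma~\ref{lem:dichotomy}): under $P\in\mathcal E$, almost surely,
\begin{equation}
\label{eq:dichotomy}
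K_N\to\infty\ \text{ if $P$ is independent},\qquad
K_N\text{ is eventually constant if $P$ is dependent}.
\end{equation}

\paragraph{The test.}
We declare dependence when few shifts of the second signal leave the counter
as low as the observed one. Let
\[
p_{N,k}(x,y)=\frac1N\,\#\{0\le s<N:\ K_N(x,T^sy)\le k\}.
\]
Put $\varphi_1=\varphi_2=0$. For $n\ge3$, put
\begin{equation}
\label{eq:test}
\varphi_n=\mathbf 1\bigl\{p_{N,K}(X,Y)\le\alpha_02^{-K}\bigr\},
\qquad N=\lfloor n/3\rfloor,\quad K=K_N(X,Y).
\end{equation}
This is a function of $Z_{1:3N}$, so it is a deterministic test.

\paragraph{False positives.}
Let $P\in\mathcal S_0$, and fix $n\ge3$ and $k\ge1$. The map
$(x,y)\mapsto(x,Ty)$ preserves $P$, so
$\xi_s=\mathbf 1\{K_N(X,T^sY)\le k\}$ is a stationary sequence. If
$\varphi_n=1$ and $K_N=k$, then $\xi_0=1$ while the average of
$\xi_0,\dots,\xi_{N-1}$ is at most $\alpha_02^{-k}$. By a counting argument
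(Lemma~\ref{lem:counting}), this has probability at most $\alpha_02^{-k}$.
Therefore
\[
\E_P\varphi_n\le\sum_{k\ge1}\min\bigl\{\alpha_02^{-k},\,P(K_N=k)\bigr\}
\le\alpha_0,
\]
which is (i). If $P\in\mathcal N$, each summand tends to zero by
\eqref{eq:dichotomy}, and dominated convergence gives (ii).

\paragraph{Detection.}
Let $P\in\KNR$ be dependent, and put $G_{H,k}(x)=\{y:K_H(x,y)\le k\}$. This
set depends on $x$ only through $x_{1:2H}$, so only countably many sets arise
as $x,H,k$ vary. Apply Birkhoff's theorem to each of them under the ergodic
law $P_Y$. Since $K_N\ge K_H$ for $N\ge H$, we find that $P_Y$-almost every
$y$ satisfies
\begin{equation}
\label{eq:freeze}
\limsup_{N\to\infty}p_{N,k}(x,y)
\le\lim_{N\to\infty}\frac1N\sum_{s=0}^{N-1}\mathbf 1_{G_{H,k}(x)}(T^sy)
=P_Y\bigl(G_{H,k}(x)\bigr)\qquad\text{for all }x,H,k.
\end{equation}
By (F1), the independent law $P_X\otimes P_Y$ is ergodic, so under it
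$K_H\to\infty$ almost surely by \eqref{eq:dichotomy}. By Fubini's theorem,
$P_X$-almost every $x$ therefore satisfies
\begin{equation}
\label{eq:fubini}
\lim_{H\to\infty}P_Y\bigl(G_{H,k}(x)\bigr)=0\qquad\text{for all }k.
\end{equation}
Condition \eqref{eq:freeze} concerns $y$ alone and condition \eqref{eq:fubini}
concerns $x$ alone, so both hold $P$-almost surely. Together they give
$p_{N,k}(X,Y)\to0$ for all $k$. By \eqref{eq:dichotomy}, $K_N(X,Y)$ settles
$P$-almost surely at a finite value $k$. From then on the cutoff in
\eqref{eq:test} is the fixed positive number $\alpha_02^{-k}$, so
$\varphi_n=1$ for all large $n$. This proves (iii) and
Theorem~\ref{thm:positive}. \qed

\section{Impossibility from a Single Rotation}
\label{sec:negative}

To prove Theorem~\ref{thm:negative}, we exhibit a dense set of product laws
that are mixtures of members of $\mathcal C_\lambda$. These laws are not
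ergodic, but the category argument does not require them to be.

\subsection{Codings of a rotation}

Let $\Theta$ be uniform on $\mathbb S^1$. A \emph{step function} will mean the
indicator of a finite union of arcs. For a step function $f$ and
$\vartheta\in\mathbb S^1$, let $\mu_{f,\vartheta}\in\mathcal M$ be the law of
$(f(\Theta+t\vartheta))_{t\in\mathbb Z}$. Let $\mathcal F$ be the set of step
functions with
\[
\hat f(1)=\int_0^1f(u)e^{-2\pi iu}\,du\ne0 .
\]
Approximation by periodic sequences shows (Lemma~\ref{lem:dense}) that
\begin{equation}
\label{eq:dense}
\{\mu_{f,\vartheta}:f\in\mathcal F\}\ \text{ is dense in $\mathcal M$, for
each irrational }\vartheta .
\end{equation}

\paragraph{Recovering the phase.}
For $f,g\in\mathcal F$ and $\beta\in\mathbb S^1$, let $D_\beta$ be the joint
law of
\[
X_t=f(\Theta+t\alpha),\qquad Y_t=g(\Theta+\beta+t\alpha),\qquad t\in\mathbb Z .
\]
It is a factor of the rotation by $\alpha$, hence totally ergodic. Birkhoff's
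theorem for $u\mapsto f(u)e^{-2\pi iu}$ gives
\[
\frac1n\sum_{t=0}^{n-1}\lambda^{-t}X_t\longrightarrow
\hat f(1)\,e^{2\pi i\Theta}\qquad\text{almost surely}.
\]
As $\hat f(1)\ne0$, the phase $\Theta$ is almost surely a measurable function
of $X$. The coding $\Theta\mapsto X$ is thus an isomorphism between the
rotation and the shift on $X$, and $\Sigma_X(D_\beta)=\langle\lambda\rangle$
by (F2). The same argument, with phase $\Theta+\beta$, gives
$\Sigma_Y(D_\beta)=\langle\lambda\rangle$. Hence
$D_\beta\in\mathcal C_\lambda$.

\paragraph{Averaging the relative phase.}
If $\beta$ is uniform and independent of $\Theta$, then $\Theta$ and
$\Theta+\beta$ are independent and uniform. Thus
$\mu_{f,\alpha}\otimes\mu_{g,\alpha}=\int_0^1D_\beta\,d\beta$. The hypothesis
on $(\varphi_n)$ and dominated convergence yield
\begin{equation}
\label{eq:mixture}
\E_{\mu_{f,\alpha}\otimes\mu_{g,\alpha}}\varphi_n
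=\int_0^1\E_{D_\beta}\varphi_n\,d\beta\longrightarrow1
\qquad\text{for all }f,g\in\mathcal F .
\end{equation}

\subsection{Two residual sets of product laws}

\paragraph{Laws on which the test fails.}
By continuity of $Q\mapsto\E_Q\varphi_n$, the set
\[
\mathcal B=\Bigl\{Q\in\mathcal S_0:\limsup_{n\to\infty}\E_Q\varphi_n=1\Bigr\}
=\bigcap_{j\ge1}\bigcup_{n\ge j}
\bigl\{Q\in\mathcal S_0:\E_Q\varphi_n>1-1/j\bigr\}
\]
is a $G_\delta$ in $\mathcal S_0$. It is dense by \eqref{eq:dense} and
\eqref{eq:mixture}.

\paragraph{Totally ergodic laws.}
The set $\mathcal N\cap\TE=\mathcal S_0\cap\TE$ is also a $G_\delta$ in
$\mathcal S_0$ (Lemma~\ref{lem:gdelta}). Choose any $\alpha'$ with
$1,\alpha,\alpha'$ linearly independent over $\mathbb Q$. The laws
$\mu_{f,\alpha}\otimes\mu_{g,\alpha'}$, $f,g\in\mathcal F$, are factors of the
rotation by $(\alpha,\alpha')$, so they are totally ergodic by (F2). They are
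dense in $\mathcal S_0$ by \eqref{eq:dense}.

\paragraph{Intersecting the two sets.}
By Baire's theorem, $\mathcal B_\varphi=\mathcal B\cap(\mathcal N\cap\TE)$ is a
dense $G_\delta$ in $\mathcal S_0$, and therefore in the subspace
$\mathcal N\cap\TE$. In particular it is nonempty, so the false-positive
probability fails to vanish under some law in $\mathcal N\cap\TE$. Since
$\mathcal C_\lambda\subseteq\KR\cap\TE$, both impossibility claims follow.
This proves Theorem~\ref{thm:negative}. \qed

\section{Conclusion and Discussion}
\label{sec:discussion}

Both proofs turn on the product of the marginals. Without shared eigenvalues
it is ergodic, so the counter diverges under it, and shifting one signal lets
the test observe this. For two codings of the same rotation it is a mixture of
dependent laws, which a powerful test must reject, and products of this kind
are dense.

The arguments give slightly more than the original statements.
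Theorem~\ref{thm:positive} provides on $\KNR$ the combination of finite-sample
level and almost-sure detection that \citet{ryabko2017} excluded on
$\mathcal E$. The proof of Theorem~\ref{thm:negative} uses power only against
step-function codings of the prescribed rotation. On the other hand, the test
\eqref{eq:test} was chosen for its short analysis. We make no claim that its
finite-sample power matches that of the test of \citet{yaozhou2026}, or that
it converges almost surely under the null.

\appendix

\section{Proof details for Section~\ref{sec:positive}}
\label{app:positive}

\begin{lemma}[The counter diverges exactly under independence]
\label{lem:dichotomy}
Let $P\in\mathcal E$. Almost surely, $K_N\to\infty$ if $P$ is independent, and
$K_N$ is eventually constant if $P$ is dependent.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, almost every $z$ satisfies
$\hat c_{r,m}(z)\to c_r(P)$ for all $r$. Fix such a $z$. If all $c_r(P)$
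vanish, each $k$ qualifies in \eqref{eq:counter} for large $N$, so
$K_N(z)\to\infty$. Conversely, if $K_N(z)$ is unbounded, there are
$m_j\ge k_j\to\infty$ with $|\hat c_{r,m_j}(z)|\le1/k_j$ for $r\le k_j$, so
all $c_r(P)$ vanish. For dependent $P$, the nondecreasing integer sequence
$K_N(z)$ is therefore bounded, hence eventually constant.
\end{proof}

\begin{lemma}[Counting bound]
\label{lem:counting}
If $(\xi_s)_{s\ge0}$ is a stationary $\{0,1\}$-valued sequence, $N\ge1$ and
$\varepsilon>0$, then
\[
\Pr\{\xi_0=1,\ \xi_0+\dots+\xi_{N-1}\le\varepsilon N\}\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Call $j$ \emph{sparse} if $\xi_j=1$ and
$\xi_j+\dots+\xi_{j+N-1}\le\varepsilon N$. If $j$ is the first sparse index in
$[0,N)$, every sparse index in $[0,N)$ contributes a $1$ to this sum. So
$[0,N)$ never contains more than $\varepsilon N$ sparse indices. Taking
expectations and using stationarity gives
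$N\Pr\{0\text{ is sparse}\}\le\varepsilon N$.
\end{proof}

\paragraph{Standard Borel observations.}
In each observation space, take a refining sequence of finite partitions that
generates the Borel sets. At stage $\ell$, list the finitely many pairs of
cylinders that prescribe a cell of the $\ell$th partition at each of the times
$1,\dots,\ell$. The covariances $c_r$ again characterize independence. The set
$G_{H,k}(x)$ depends on $x$ only through the finitely many bits
$\mathbf 1_{A_r}(T^tx)$ with $r\le H$ and $0\le t<H$, so these sets again form
a countable family. The rest of Section~\ref{sec:positive} is unchanged.

\section{Proof details for Section~\ref{sec:negative}}
\label{app:negative}

Apart from the condition $\hat f(1)\ne0$, the next lemma is a familiar
consequence of Rokhlin's lemma. For rotations it has a direct proof.

\begin{lemma}[Codings of one rotation are dense]
\label{lem:dense}
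For each irrational $\vartheta$, the set
$\{\mu_{f,\vartheta}:f\in\mathcal F\}$ is dense in $\mathcal M$.
\end{lemma}

\begin{proof}
Fix $\mu\in\mathcal M$, $k\ge1$ and $\varepsilon\in(0,1)$. It suffices to find
$f\in\mathcal F$ such that the $k$-block laws of $\mu_{f,\vartheta}$ and $\mu$
are within $4\varepsilon$. All distances are in total variation.

Take an integer $m\ge k/\varepsilon$ and a finite list of words of length $m$,
repetitions allowed, whose empirical distribution is within $\varepsilon$ of
the $m$-block law of $\mu$. Concatenate the list into $w_0\cdots w_{L-1}$, and
put $F(u)=w_{\lfloor Lu\rfloor}$ for $0\le u<1$. A $k$-block of $\mu_{F,1/L}$
is read cyclically from a uniform position of $w$, that is, from an
independent uniform offset in a uniformly chosen word of the list. With
probability $(k-1)/m<\varepsilon$, the offset makes the block overrun that
word. Given any other offset, the law of the block is within $\varepsilon$ of
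the $k$-block law of $\mu$, by stationarity. So the $k$-block laws of
$\mu_{F,1/L}$ and $\mu$ are within $2\varepsilon$.

Next choose positive integers $q_j$ with $q_j\vartheta\to1/L$ in
$\mathbb S^1$. Since $F$ has finitely many jumps,
$F(\Theta+tq_j\vartheta)\to F(\Theta+t/L)$ almost surely for each $t$. Hence,
for some $q=q_j$, the $k$-block laws of $\mu_{F,q\vartheta}$ and $\mu_{F,1/L}$
are within $\varepsilon$. As $q\Theta$ is uniform, the step function
$f(u)=F(qu)$ satisfies $\mu_{f,\vartheta}=\mu_{F,q\vartheta}$.

If $\hat f(1)\ne0$, we are done. Otherwise, flip the value of $f$ on an arc of
length $\delta\in(0,\varepsilon/k)$ on which it is constant. This makes
$|\hat f(1)|=\sin(\pi\delta)/\pi>0$ and moves the $k$-block law by at most
$k\delta<\varepsilon$.
\end{proof}

The last lemma is proved by the standard variance argument, which Yao and Zhou
also use.

\begin{lemma}[Total ergodicity is a $G_\delta$ condition]
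\label{lem:gdelta}
The set $\TE$ is a $G_\delta$ in $\mathcal S$.
\end{lemma}

\begin{proof}
Let $C$ range over the countably many events determined by finitely many
coordinates. We claim that
\[
\TE=\bigcap_{C}\ \bigcap_{q,j\ge1}\ \bigcup_{n\ge1}
\Bigl\{P\in\mathcal S:\operatorname{Var}_P
\Bigl(\frac1n\sum_{t=0}^{n-1}\mathbf 1_C\circ T^{qt}\Bigr)<\frac1j\Bigr\}.
\]
This suffices, since each variance is continuous in $P$. The inclusion
$\subseteq$ is the mean ergodic theorem. Conversely, let $P$ belong to the
right side and let $\mathcal I_q$ be the $\sigma$-field of $T^q$-invariant
events. Each displayed average has conditional expectation
$P(C\mid\mathcal I_q)$ given $\mathcal I_q$, and conditioning does not
increase variance. Hence $P(C\mid\mathcal I_q)$ is constant for every $C$.
These events form a generating algebra, so $\mathcal I_q$ is independent of
every event, including its own members. Thus $T^q$ is ergodic for every $q$.
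\end{proof}

\end{document}
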